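\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{propabc}[thmabc]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Zeta}{\mathsf{Z}}
\newcommand{\join}{\vee}
\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Adj}{Adj}

\title{Ask zeta functions of joins\\ via orthogonal pairs}
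\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-2em}

\begin{abstract}
  \small
  Rossmann and Voll expressed the ask zeta function of a join of two loopless
  graphs in terms of the ask zeta functions of the two graphs. We give a short
  proof of their formula by elementary counting. After a renormalisation, the
  zeta function counts certain spanning tuples of vectors in a free module of
  rank two, and for a join, each such tuple is supported on one side. The
  argument applies to arbitrary alternating matrices of linear forms. The same
  approach gives short proofs of their Reflexive Graph Modelling Theorem and
  of their formula for reflexive joins.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification.}
11M41, 05C50, 15B33, 05A15, 20E45.}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

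The ask zeta function of a matrix of linear forms records how large the kernels
of its specialisations are on average. For the generic antisymmetric matrix
supported on a graph, it also counts the conjugacy classes of the associated
graphical groups~\cite{cico}. In~\cite{joins}, Rossmann and Voll determined how
this function behaves under joins of graphs. The purpose of this article is to
derive their formula from a direct count, which also explains each of its terms.

\subsection{Ask zeta functions and graphs}

\paragraph{Matrices of linear forms.}
Let $\fO$ be a compact discrete valuation ring (DVR) with uniformiser $\pi$ and
residue field $\FF_q$, and put $\fO_k = \fO/\pi^k\fO$. Let $A$ be an $n\times n$
matrix of linear forms in $X_1,\dotsc,X_\ell$ over $\fO$. The
\textbf{ask zeta function}~\cite{ask} of $A$ is
\[
  \Zeta_A(T) = \sum_{k\ge 0} \ask_k(A)\,T^k,
  \qquad\text{where}\quad
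  \ask_k(A) = q^{-k\ell}\sum_{a\in\fO_k^\ell} \#\{x\in\fO_k^n : xA(a) = 0\}.
\]
We call $A$ \textbf{alternating} if $A^\top = -A$ and the diagonal of $A$ is zero.

\paragraph{Three matrices attached to a graph.}
Our graphs may have loops but have no parallel edges. Let $\Gamma$ be a graph on
$\{1,\dotsc,n\}$ with adjacency relation $\sim$. For $i\le j$ with $i\sim j$, the
matrix $\sA^\pm_\Gamma$ has a variable $X_{ij}$ in position $(i,j)$ and, if
$i<j$, the entry $\pm X_{ij}$ in position $(j,i)$. The matrix
$\sA_{\Adj(\Gamma)}$ has a separate variable in position $(i,j)$ for every
ordered pair with $i\sim j$. All remaining entries are zero. Renumbering the
vertices does not change the zeta functions of these matrices. If $\Gamma$ is
loopless, then $\sA^-_\Gamma$ is alternating.

\subsection{Background: uniformity}

\begin{thm}[{Uniformity Theorem; \cite[Thm~A]{cico}}]
  \label{thm:uniformity}
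  Let $\Gamma$ be a graph. The following hold for rational functions in
  $\QQ(X,T)$ which depend only on $\Gamma$.
  \begin{enumerate}[(i)]
  \item $\Zeta_{\sA_{\Adj(\Gamma)}}(T) = W_{\Adj(\Gamma)}(q,T)$ for every $\fO$.
  \item $\Zeta_{\sA^+_\Gamma}(T) = W^+_\Gamma(q,T)$ for every $\fO$ with $q$ odd.
  \item If $\Gamma$ is loopless, then
    $\Zeta_{\sA^-_\Gamma}(T) = W^-_\Gamma(q,T)$ for every $\fO$.
  \end{enumerate}
\end{thm}

This theorem serves only to define the functions in the statements below. We
prove each identity for the power series $\Zeta_A(T)$ over a fixed, arbitrary
$\fO$. The version with $X$ in place of $q$ follows, because a rational function
which vanishes at $X=q$ for infinitely many $q$ is zero.

\subsection{Result: loopless joins}

The \textbf{join} $\Gamma_1\join\Gamma_2$ consists of disjoint copies of
$\Gamma_1$ and $\Gamma_2$ together with all edges between them.

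\begin{thmabc}[{Rossmann--Voll \cite[Thm~A]{joins}}]
  \label{thm:join}
  For $i=1,2$, let $\Gamma_i$ be a loopless graph with $n_i$ vertices and put
  $z_i = X^{-n_i}$. Then
  \begin{align*}
    (1-T)(1-XT)\,W^-_{\Gamma_1\join\Gamma_2}(X,T) = z_1z_2XT - 1
    &+ (1-z_2T)(1-z_2XT)\,W^-_{\Gamma_1}(X,z_2T)\\
    &+ (1-z_1T)(1-z_1XT)\,W^-_{\Gamma_2}(X,z_1T).
  \end{align*}
\end{thmabc}

Our proof does not use that the two matrices come from graphs. Given alternating
matrices of linear forms $A_1$ and $A_2$ over $\fO$ of sizes $n_1$ and $n_2$,
define
\[
  A_1\join A_2 = \begin{bmatrix} A_1 & Y\\ -Y^\top & A_2\end{bmatrix},
\]
where the entries of the $n_1\times n_2$ matrix $Y$ are distinct new variables.
For an alternating $n\times n$ matrix $A$, write
\[
  F_A(T) = (1-q^nT)(1-q^{n+1}T)\,\Zeta_A(q^nT).
\]
Theorem~\ref{thm:join} is a special case of the following.

\begin{thm}
  \label{thm:matrices}
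  $F_{A_1\join A_2}(T) = qT - 1 + F_{A_1}(T) + F_{A_2}(T)$.
\end{thm}

\subsection{Result: reflexive graphs}

A graph is \textbf{reflexive} if it has a loop at every vertex. The second main
result of~\cite{joins} reads as follows.

\begin{thmabc}[{Reflexive Graph Modelling Theorem; \cite[Thm~B]{joins}}]
  \label{thm:rgmt}
  If $\Gamma$ is reflexive, then $\sA^+_\Gamma$, $\sA^-_\Gamma$, and
  $\sA_{\Adj(\Gamma)}$ have the same ask zeta function over every $\fO$. In
  particular, $W^-_\Gamma$ is defined for such $\Gamma$, and
  $W^+_\Gamma = W^-_\Gamma = W_{\Adj(\Gamma)}$.
\end{thmabc}

The first assertion includes $\sA^+_\Gamma$ for even $q$, a case excluded
in~\cite{joins}. We write $W^\sharp_\Gamma$ for the common rational function.

\begin{propabc}[{Cf.\ \cite[Prop.~C]{joins}}]
  \label{prop:reflexive_join}
  For $i=1,2$, let $\Gamma_i$ be a reflexive graph with $n_i$ vertices and put
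  $z_i = X^{-n_i}$. Then
  \[
    (1-T)^2\,W^\sharp_{\Gamma_1\join\Gamma_2}(X,T) = z_1z_2T - 1
    + (1-z_2T)^2\,W^\sharp_{\Gamma_1}(X,z_2T)
    + (1-z_1T)^2\,W^\sharp_{\Gamma_2}(X,z_1T).
  \]
\end{propabc}

\subsection{Related work}

\paragraph{Earlier proofs.}
Theorem~\ref{thm:join} was obtained for cographs in \cite[Prop.~8.4]{cico} and
modulo $T^2$ in \cite[Prop.~8.5]{csp}. To our knowledge, the only previous proof
of the general case is the one in \cite[\S\S5--6, 8--11]{joins}. It describes the
minors of a dual matrix by means of ``animations'' of graphs, brings the
animations of a join into a normal form, and then evaluates $p$-adic integrals.
Theorem~\ref{thm:rgmt} is deduced there from the same description of minors. We
use none of these ingredients.

\paragraph{Sources of the ideas used here.}
Lemma~\ref{lem:duality} is known. It is an instance of Rossmann's Knuth
duality~\cite[\S5]{ask2}, and its proof uses a double count due to Linial and
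Weitz (see \cite[Lem.~2.1]{ask}). The substitution $T\mapsto q^nT$ appears
in~\cite{joins} as the passage to $W^\flat_\Gamma$. Counting generating tuples by
inclusion--exclusion over subgroups goes back to Hall~\cite{Hall}. For a loopless
graph, the equations that we study generate its binomial edge
ideal~\cite{HHHKR,Ohtani}. Over fields, these ideals were investigated for joins
in~\cite{KSM}, and Qiao~\cite{Qiao} used such equations to enumerate totally
isotropic subspaces.

\subsection{Methodology and overview}

Rather than compute a kernel for each vector $x$ separately, we count the pairs
$(x,y)$ with $xAy^\top = 0$ (\S\ref{s:pairs}). If $A$ is alternating, then
$\GL_2$ acts on these pairs. This symmetry shows that multiplying by
$(1-q^nT)(1-q^{n+1}T)$ removes the pairs which are linearly dependent modulo
$\pi$, up to a correction term $1-qT$. The number of remaining pairs is additive
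under joins, which proves Theorem~\ref{thm:join} (\S\ref{s:join}). Reflexive
graphs are treated in \S\ref{s:reflexive}.

\subsection{Notation}

Vectors are rows. A bar denotes reduction modulo $\pi$. For $p,p'\in\fO_k^2$, we
write $\det(p,p')$ for the determinant of the matrix with rows $p$ and $p'$.

\section{Orthogonal pairs}
\label{s:pairs}

Let $A$ be an $n\times n$ matrix of linear forms in $X_1,\dotsc,X_\ell$ over $\fO$.

\begin{defn}
  A pair $(x,y)\in\fO_k^n\times\fO_k^n$ is an \textbf{orthogonal pair} of
  \textbf{level} $k$ for $A$ if the linear form
  $xAy^\top\in\fO_k[X_1,\dotsc,X_\ell]$ is zero. Let $N_k$ be the number of such
  pairs, so that $N_0 = 1$, and let $N(T) = \sum_{k\ge0}N_kT^k$.
\end{defn}

\begin{lemma}
  \label{lem:duality}
  $N(T) = \Zeta_A(q^nT)$.
\end{lemma}
\begin{proof}
  Fix $x\in\fO_k^n$ and write $xA = (X_1,\dotsc,X_\ell)\,C$ for an $\ell\times n$
  matrix $C$ over $\fO_k$. Then $xA(a) = 0$ if and only if $aC = 0$, and $(x,y)$
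  is orthogonal if and only if $yC^\top = 0$. By the Smith normal form, the
  images of $C$ and $C^\top$ have the same size. Hence,
  \[
    \#\{y\in\fO_k^n : yC^\top = 0\} = q^{kn-k\ell}\,\#\{a\in\fO_k^\ell : aC = 0\}.
  \]
  Summing over $x$ gives $N_k = q^{kn}\ask_k(A)$.
\end{proof}

For $k\ge1$, let $M_k$ be the number of orthogonal pairs of level $k$ with
$\bar x = \bar y = 0$.

\begin{lemma}
  \label{lem:scaling}
  \quad
  \begin{enumerate}[(i)]
  \item For $k\ge1$, exactly $q^nN_{k-1}$ orthogonal pairs of level $k$ have
    $\bar y = 0$. The same number have $\bar x = 0$.
  \item $\sum_{k\ge1}M_kT^k = T + q^{2n}T^2N(T)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A vector $y\in\fO_k^n$ with $\bar y = 0$ equals $\pi y'$ for a unique
  $y'\in\fO_{k-1}^n$.

  (i) The pair $(x,\pi y')$ is orthogonal if and only if $(x,y')$ is orthogonal
  modulo $\pi^{k-1}$. Each residue class of $x$ modulo $\pi^{k-1}$ has $q^n$
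  lifts. The case $\bar x = 0$ is symmetric.

  (ii) Clearly, $M_1 = 1$. For $k\ge2$, the pair $(\pi x',\pi y')$ is orthogonal
  if and only if $(x',y')$ is orthogonal modulo $\pi^{k-2}$. Thus,
  $M_k = q^{2n}N_{k-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:join}}
\label{s:join}

Let $A$ be alternating and let $k\ge1$. We identify a pair $(x,y)$ of level $k$
with the tuple of vectors $p_i = (x_i,y_i)\in\fO_k^2$ for $i=1,\dotsc,n$. Then
\begin{equation}
  \label{eq:det}
  xAy^\top = \sum_{i<j}\det(p_i,p_j)\,A_{ij}.
\end{equation}
Call the pair \textbf{spanning} if $\bar p_1,\dotsc,\bar p_n$ span $\FF_q^2$ or,
equivalently, if some $\det(p_i,p_j)$ is a unit. Let $S_k(A)$ be the number of
spanning orthogonal pairs of level $k$ for $A$.

\subsection{Removing the pairs that do not span}

\begin{prop}
  \label{prop:spanning}
  $F_A(T) = 1 - qT + \sum_{k\ge1}S_k(A)\,T^k$.
\end{prop}
\begin{proof}
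  Fix $k\ge1$. We count in two ways the orthogonal pairs of level $k$ together
  with a one-dimensional subspace $L\subset\FF_q^2$ containing all $\bar p_i$.

  There are $q+1$ choices for $L$. For $L = \FF_q\times\{0\}$, the condition is
  $\bar y = 0$, so Lemma~\ref{lem:scaling}(i) gives $q^nN_{k-1}$ pairs. Every
  other $L$ gives the same number. Indeed, $\GL_2(\fO_k)$ permutes the subspaces
  $L$ transitively, and it preserves orthogonality because $p_i\mapsto p_ig$
  multiplies \eqref{eq:det} by $\det(g)$.

  On the other hand, a given pair admits $0$, $1$, or $q+1$ choices of $L$
  according as the span of the $\bar p_i$ has dimension $2$, $1$, or $0$.
  Therefore,
  \[
    (q+1)\,q^nN_{k-1} = N_k - S_k(A) + qM_k.
  \]
  Multiplying by $T^k$, summing over $k\ge1$, and using
  Lemma~\ref{lem:scaling}(ii), we obtain
  \begin{align*}
    \sum_{k\ge1}S_k(A)\,T^k
    &= N(T) - 1 - (q+1)\,q^nT\,N(T) + qT + q^{2n+1}T^2N(T)\\
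    &= (1-q^nT)(1-q^{n+1}T)\,N(T) - 1 + qT.
  \end{align*}
  The claim now follows from Lemma~\ref{lem:duality}.
\end{proof}

\subsection{Spanning pairs of a join}

\begin{lemma}
  \label{lem:additive}
  $S_k(A_1\join A_2) = S_k(A_1) + S_k(A_2)$ for all $k\ge1$.
\end{lemma}
\begin{proof}
  Let $V_1$ and $V_2$ be the sets of indices of the two diagonal blocks. Consider
  a spanning orthogonal pair for $A_1\join A_2$. The coefficients of the entries
  of $Y$ in \eqref{eq:det} show that
  \[
    \det(p_u,p_v) = 0 \qquad\text{for all } u\in V_1 \text{ and } v\in V_2.
  \]
  Choose $i,j$ such that $\det(p_i,p_j)$ is a unit. Then $i$ and $j$ lie in the
  same block, say in $V_1$. Let $v\in V_2$. Since $p_i,p_j$ is a basis of
  $\fO_k^2$ and $\det(p_i,p_v) = \det(p_j,p_v) = 0$, we have $p_v = 0$.

  Thus, each spanning orthogonal pair is supported on exactly one of $V_1$ and
  $V_2$. By \eqref{eq:det}, a pair supported on $V_r$ is spanning and orthogonal
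  for $A_1\join A_2$ if and only if its restriction to $V_r$ is spanning and
  orthogonal for $A_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
  By Proposition~\ref{prop:spanning} and Lemma~\ref{lem:additive}, the series
  $F_A(T) - (1-qT)$ is additive under joins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
  Number the vertices of $\Gamma_1$ before those of $\Gamma_2$, so that
  $\sA^-_{\Gamma_1\join\Gamma_2} = \sA^-_{\Gamma_1}\join\sA^-_{\Gamma_2}$. Apply
  Theorem~\ref{thm:matrices} and replace $T$ by $q^{-n_1-n_2}T$. The result is
  the asserted identity at $X=q$.
\end{proof}

\begin{ex}
  Let $\Gamma$ be the join of a single edge and two isolated vertices. The edge
  admits no spanning orthogonal pairs. For the two isolated vertices, these pairs
  are the $q^{4k-4}(q^2-1)(q^2-q)$ elements of $\GL_2(\fO_k)$. Hence,
  \[
    F_{\sA^-_\Gamma}(T) = 1 - qT + \frac{(q^2-1)(q^2-q)\,T}{1-q^4T}
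    = \frac{(1-q^2T)(1-q^3T)}{1-q^4T}.
  \]
  This gives $W^-_\Gamma = \frac{(1-X^{-1}T)(1-X^{-2}T)}{(1-T)^2(1-XT)}$, as
  recorded in \cite[Table~1]{cico}.
\end{ex}

\section{Reflexive graphs}
\label{s:reflexive}

\begin{lemma}
  \label{lem:reflexive}
  Let $\Gamma$ be reflexive. For each of $\sA^+_\Gamma$, $\sA^-_\Gamma$, and
  $\sA_{\Adj(\Gamma)}$, a pair $(x,y)$ is orthogonal if and only if
  \begin{equation}
    \label{eq:monomial}
    x_iy_j = 0 \qquad\text{whenever } i\sim j.
  \end{equation}
\end{lemma}
\begin{proof}
  For $\sA_{\Adj(\Gamma)}$, this is the definition. For $\sA^\pm_\Gamma$,
  orthogonality means that $x_iy_i = 0$ for all $i$ and that
  $x_iy_j\pm x_jy_i = 0$ for all distinct adjacent $i$ and $j$. These equations
  follow from \eqref{eq:monomial}. Conversely, assume that they hold and let $i$
  and $j$ be distinct and adjacent. In $\fO_k$, one of $x_i$ and $x_j$ divides
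  the other, say $x_j = cx_i$. Then $x_jy_i = cx_iy_i = 0$, and so $x_iy_j = 0$
  as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgmt}]
  By Lemma~\ref{lem:reflexive}, the three matrices have the same series $N(T)$.
  Apply Lemma~\ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reflexive_join}]
  For a reflexive graph $\Gamma$ with $n$ vertices and $k\ge1$, let $P_k(\Gamma)$
  be the number of solutions of \eqref{eq:monomial} over $\fO_k$ with
  $\bar x\ne0\ne\bar y$. Inclusion--exclusion and Lemma~\ref{lem:scaling}(i) give
  $P_k(\Gamma) = N_k - 2q^nN_{k-1} + M_k$. By Lemma~\ref{lem:scaling}(ii) and
  Lemma~\ref{lem:duality},
  \begin{equation}
    \label{eq:primitive}
    (1-q^nT)^2\,W^\sharp_\Gamma(q,q^nT) = 1 - T + \sum_{k\ge1}P_k(\Gamma)\,T^k.
  \end{equation}
  Now let $\Gamma = \Gamma_1\join\Gamma_2$ and consider a pair counted by
  $P_k(\Gamma)$. Some $x_i$ is a unit, say for a vertex $i$ of $\Gamma_1$. By
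  \eqref{eq:monomial}, $y$ vanishes on $\Gamma_2$. Hence, $y_j$ is a unit for some
  vertex $j$ of $\Gamma_1$, and $x$ vanishes on $\Gamma_2$ too. The pair is
  therefore supported on exactly one side, whence
  $P_k(\Gamma) = P_k(\Gamma_1) + P_k(\Gamma_2)$. Insert this into
  \eqref{eq:primitive} and replace $T$ by $q^{-n_1-n_2}T$.
\end{proof}

\end{document}
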